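# Rho invariants of triangulated manifolds: all unitary representations, with exponentially small constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Atiyah–Patodi–Singer, Cheeger–Gromov and Wall ρ-invariants of a triangulated $n$-manifold linearly in its number of $n$-simplices, with a constant that is $O(n\cdot 0.965^n)$. For Atiyah–Patodi–Singer invariants, the existence of any linear bound was left open by Lim and Weinberger. For Cheeger–Gromov invariants, the best previous constant grew faster than $(n!)^2$. Examples show that the optimal constant is $e^{-\Theta(n)}$.

## 1. Introduction

Throughout, $M$ is a closed connected oriented topological manifold of dimension $n=2m-1\ge3$. A *triangulation* of $M$ is a simplicial complex $K$ homeomorphic to $M$. It need not be PL, and its local geometry is unrestricted. We write $\Delta(K)$ for its number of $n$-simplices.

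Fix a homomorphism $\varphi:\pi_1M\to G$ to a countable group. We consider three invariants, recalled in §2:

- the Cheeger–Gromov invariant $\rho^{(2)}(M,\varphi)$, which vanishes unless $n\equiv3 \pmod 4$;
- the Atiyah–Patodi–Singer (APS) invariant $\rho_\alpha(M)$ of a representation $\alpha:G\to U(r)$;
- Wall's invariants $\rho_g(M)$, for $G$ finite and $g\ne1$.

### Previous results

Lim and Weinberger [LW] proved $|\rho_g(M)|\le C(n)\,|G|\,\Delta(K)$ for PL manifolds, with an unspecified constant. The inequality $|\rho^{(2)}(M,\varphi)|\le C(n)\Delta(K)$ is known with the following constants. The growth rates are those computed in [Lim2].

| Source | Hypothesis | $C(n)$ |
|---|---|---|
| Cha [Cha] | $n=3$ | $363090$, improved in [Lim1] |
| Lim–Weinberger [LW] | $\varphi$ injective | $\exp(n^2\log n+O(n^2))$; $12$ is stated for $n=3$ |
| Cha–Lim [CL] | none | $\exp O(n^3\log n)$ |
| Lim [Lim2] (2026) | $\varphi$ injective | $O(\sqrt n\,8^n(n+1)!\,(n+2)!)$ |

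The introduction of [LW] leaves open the analogous inequality for APS invariants, and explains why its bordism methods do not extend to flat bundles. I know of no subsequent solution.

### New results

**Theorem A.** *There are constants $c_n$ with*
$$c_3\le\tfrac{55}{48},\qquad c_n\le 4(n+1)\,(0.965)^{n+1},$$
*such that for every triangulation $K$ of $M$, every $\varphi:\pi_1M\to G$ and every $\alpha:G\to U(r)$,*
$$\bigl|\rho_\alpha(M)-r\,\rho^{(2)}(M,\varphi)\bigr|\le c_n\,r\,\Delta(K).\tag{1}$$
*Consequently:*

(a) $|\rho^{(2)}(M,\varphi)|\le c_n\Delta(K)$ *for every $\varphi$.*

(b) $|\rho_\alpha(M)|\le 2c_n\,r\,\Delta(K)$ *for every $\alpha:\pi_1M\to U(r)$.*

(c) *If $G$ is finite, then* $\bigl(\sum_{g\ne1}|\rho_g(M)|^2\bigr)^{1/2}\le c_n|G|\,\Delta(K)$.

Part (b) solves the problem of Lim and Weinberger. Part (a) replaces factorial growth by exponential decay, and needs no injectivity. In particular, one constant works in all dimensions. Part (c) bounds the Euclidean norm of all the $\rho_g$ together, where [LW] bounds each one separately.

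Put
$$\kappa_m=\binom{2m}{m}^{-1}+4^{-m}.$$
A *3-cycle* of a complex is a closed path of three edges, whether or not it bounds a 2-simplex.

**Theorem B.** *Suppose $\varphi$ is trivial on every 3-cycle of $K$, as is the case when $K$ is flag. Then Theorem A holds with $\kappa_m$ in place of $c_n$.*

**Theorem C.** *For each $m\ge2$ there are $M$, $K$ and $\varphi:\pi_1M\to\mathbb Z/4$ satisfying the hypothesis of Theorem B, such that*
$$\Delta(K)\le 2m(m+1)^2\binom{2m}{m}$$
*and $\rho_\chi(M)-\rho^{(2)}(M,\varphi)$ takes both values $\pm1$ as $\chi$ ranges over the one-dimensional representations of $\mathbb Z/4$. Moreover $|\rho_g(M)|=2$ for a generator $g$, and $|\rho^{(2)}(M,\varphi)|=1$ if $n\equiv3\pmod4$.*

So the constant in Theorem B is optimal up to a factor $O(n^3)$. Up to polynomial factors, the optimal constant in Theorem A lies between $0.5^n$ and $0.965^n$. I do not determine the exact base.

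### Method

As in [CW, Cha, LW], we express ρ as the signature of a bordism over a larger group. We build the bordism with Davis's reflection trick [Dav]. It has very many copies of $M$ in its boundary, and very little middle homology per copy. Fell's absorption principle shows that the same bordism computes APS invariants.

Its homology is estimated by averaging over induced subcomplexes, following Bagchi–Datta [BD], Murai [Mu] and Murai–Novik [MN]. The construction is obstructed by 3-cycles with nontrivial holonomy. A random colouring and a subdivision remove the obstruction at a cost of about $1.93^n$, which is less than the gain of about $2^n$ in Theorem B.

## 2. Signatures and ρ-invariants

Let $X$ be a compact oriented topological $2m$-manifold. Let $E$ be a flat unitary bundle of rank $r$ on $X$, and $P$ a principal bundle on $X$ with countable discrete group $\Gamma$. Together they define a local system with fibre $\mathbb C^r\otimes\mathcal N\Gamma$, where $\mathcal N\Gamma$ is the group von Neumann algebra.

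Write $b_m(X;E,P)$ for the von Neumann dimension of its $m$-th homology. Write $\sigma(X;E,P)$ for the von Neumann signature of its intersection form, the form being multiplied by $i$ when $m$ is odd. We omit $P$ when $\Gamma=1$. We use the following standard facts.

**(S1)** $\sigma$ is additive in $E$, changes sign with the orientation, and is additive under gluing along whole boundary components. It is unchanged when $P$ is induced along an injection $\Gamma\to\Gamma'$. Also $|\sigma|\le b_m\le C_X\,r$, where $C_X$ is the number of $m$-cells of a finite CW model of $X$.

**(S2)** If $X$ is closed, then $\sigma(X;E,P)=r\operatorname{sign}X$.

For smooth $X$, this is Atiyah's $L^2$-index theorem [At] for the signature operator twisted by $E$, together with the Atiyah–Singer formula [AS]. The general case follows because both sides are bordism invariants, and smooth and topological oriented bordism agree rationally [KS, FQ].

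**(S3)** (Fell absorption.) If $F$ is associated to $P$ by a representation $\beta:\Gamma\to U(s)$, then $\sigma(X;E\otimes F,P)=s\,\sigma(X;E,P)$.

Indeed, $\gamma\mapsto\beta(\gamma)\otimes\gamma$ multiplies the canonical trace by $s$. It therefore extends to a normal $*$-homomorphism $\mathcal N\Gamma\to M_s(\mathcal N\Gamma)$ with the same property. This homomorphism carries the differentials and the pairing for $E$ to those for $E\otimes F$, and it commutes with taking spectral projections.

### The invariants

For a smooth closed oriented $n$-manifold with odd signature operator $D$, set
$$\rho(E)=\eta(D_E)-r\,\eta(D),\qquad \rho^{(2)}(P)=\eta_\Gamma(\widetilde D)-\eta(D).$$
These numbers do not depend on the metric. The first is additive in $E$, and the second is unchanged by induction along injections. They satisfy
$$\begin{aligned}\rho(\partial X;E)&=r\operatorname{sign}X-\sigma(X;E),\\ \rho^{(2)}(\partial X;P)&=\operatorname{sign}X-\sigma(X;\mathbb C,P).\end{aligned}\tag{2}$$
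See [APS] for the first formula and [CG, Ra, LS] for the second. For odd $m$, both sides of the second vanish by complex conjugation. Some authors use the opposite sign, which does not affect our results.

The invariants extend to topological manifolds in the usual way (compare [Wall, CW]). First, (2) holds for a topological $X$ with smooth boundary. To see this, note that a multiple of $\partial X$ bounds a smooth manifold mapping to $X$, and apply (S1) and (S2) to the union.

Now, given $M$, choose $l\ge1$ and a bordism $Z$ over $B\pi_1M$ from $l$ copies of $M$ to a smooth manifold. Define the invariants of $M$ by requiring (2) for $Z$. By gluing, the result is independent of $Z$, and (2) holds for all topological $X$.

Let $Q\to M$ be the principal $G$-bundle of $\varphi$, and let $E_\alpha$ be the bundle associated to $Q$ by $\alpha$. Then $\rho_\alpha=\rho(M;E_\alpha)$ and $\rho^{(2)}=\rho^{(2)}(M;Q)$.

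If $G$ is finite, choose $X$ over $BG$ with $\partial X=lM$. Wall's invariant is $\rho_g=\operatorname{sign}(g,\widetilde X)/l$, where $\operatorname{sign}(g,\cdot)$ is the $G$-signature of [AS]. Decomposing the $G$-signature into irreducible characters $\chi$ and using (2) gives
$$\chi(1)\rho^{(2)}-\rho_\chi=\frac1{|G|}\sum_{g\ne1}\rho_g\,\chi(g),\tag{3}$$
up to the conventional choice between $\chi$ and $\bar\chi$.

We also need the following qualitative fact, proved by the argument of Cheeger and Gromov.

**Lemma 1.** *For fixed $M$, the ratio $|\rho(M;E)|/\operatorname{rank}E$ is bounded over all flat unitary bundles $E$.*

*Proof.* By the bordism $Z$ above and (S1), we may assume that $M$ is smooth. Fix a metric, and let $E$ have holonomy $\alpha$ and rank $r$. Then
$$\rho(M;E)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\bigl(\operatorname{Tr}D_Ee^{-tD_E^2}-r\operatorname{Tr}De^{-tD^2}\bigr)\,dt.$$
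Let $k_t$ be the kernel of $\widetilde De^{-t\widetilde D^2}$ on the universal cover, and $\mathcal F$ a fundamental domain. The expression in parentheses equals
$$\sum_{\gamma\ne1}(\operatorname{tr}\alpha(\gamma)-r)\int_{\mathcal F}\operatorname{tr}k_t(x,\gamma x)\,dx .$$
The kernel has Gaussian decay off the diagonal (see, for example, [Va, §3.3]), and the cover has at most exponential volume growth. So for $t\le1$ this expression is $O(re^{-c/t})$, with constants independent of $E$.

An eigenvalue $\lambda$ contributes at most $e^{-\lambda^2}$ in absolute value to the integral over $t\ge1$. Finally, $\operatorname{Tr}e^{-D_E^2}=O(r)$, by the same expansion over deck transformations. ∎

## 3. The reflection bordism

### A lemma on groups

The following is a combinatorial counterpart of the geodesic retraction used in relative hyperbolization [DJW].

**Lemma 2.** *Consider a finite simple graph with vertex set $B$. Suppose elements $g_{vw}\in G$ are given whenever $v,w$ are equal or adjacent. Suppose that $g_{av}g_{vw}=g_{aw}$ whenever $a,v,w$ are pairwise equal or adjacent. Then there are a countable group $\Gamma\supseteq G$ and elements $u_v\in\Gamma$, for $v\in B$, such that*
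$$(u_v^{-1}g_{vw}u_w)^2=1\quad\text{for every edge }vw.$$

*Proof.* The hypothesis gives $g_{vv}=1$ and $g_{wv}=g_{vw}^{-1}$. Let $C$ be the right-angled Coxeter group of the graph. It is generated by involutions $s_v$, with $s_vs_w=s_ws_v$ for each edge $vw$. Let $\ell$ denote word length, and put
$$I(x)=\{v:\ell(s_vx)<\ell(x)\}.$$
We use three basic facts [Dav, Ch. 4].

- For $x\neq1$, the set $I(x)$ is a nonempty clique.
- If $\ell(xs_v)>\ell(x)$, then $I(x)\subseteq I(xs_v)$.
- For an edge $vw$, each coset $x\langle s_v,s_w\rangle$ is a square in the Cayley graph, with lengths $j,j+1,j+2,j+1$ in cyclic order.

In particular, the sets $I(y)$ at the four corners of such a square lie in a single clique.

Choose $i(x)\in I(x)$ for each $x\ne1$. For $y=xs_v$, define
$$c(y,x)=\begin{cases}g_{i(y)i(x)}&\text{if }x,y\ne1,\\ 1&\text{otherwise.}\end{cases}$$
Then $c(x,y)=c(y,x)^{-1}$. The product of $c$ around any square not containing $1$ is trivial.

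Let $\Omega=C\times G$, and write $\Omega=\Omega_{\rm ev}\sqcup\Omega_{\rm odd}$ according to the parity of $\ell$. Let $G$ act by $g(1,h)=(1,gh)$, fixing every $(x,h)$ with $x\ne1$. This embeds $G$ in $\operatorname{Sym}(\Omega_{\rm ev})$. The maps
$$U_v(x,h)=(xs_v,\ c(xs_v,x)h)$$
are involutions exchanging $\Omega_{\rm ev}$ and $\Omega_{\rm odd}$.

We claim that $(U_vg_{vw}U_w)^2$ is the identity on $\Omega_{\rm odd}$. It moves the first coordinate once around the square $x,\ xs_w,\ xs_ws_v,\ xs_v$, and applies $g_{vw}$ at the two even corners.

If the square does not contain $1$, then $g_{vw}$ acts trivially both times, and the claim follows. If it contains $1$, then $x$ is $s_v$ or $s_w$. In either case the square is traversed in the cyclic order $s_w,\ 1,\ s_v,\ s_vs_w$. The passage through $1$ contributes $g_{vw}$. The passage through $s_vs_w$ contributes
$$c(s_w,s_vs_w)\,c(s_vs_w,s_v)=g_{wv}.$$
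These cancel, which proves the claim.

Fix a bijection $\psi:\Omega_{\rm ev}\to\Omega_{\rm odd}$ and put $u_v=U_v\psi$. Then $u_v^{-1}g_{vw}u_w=\psi^{-1}U_vg_{vw}U_w\psi$ has square $1$. Take $\Gamma\le\operatorname{Sym}(\Omega_{\rm ev})$ to be generated by $G$ and the $u_v$. ∎

### The manifold

Let $L$ be a triangulation of $M$ with vertex set $V$, and put $N=|V|$. Using barycentric coordinates, define
$$T(x)=\{v:x_v=\max_w x_w\},\qquad F_v=\{x\in M:v\in T(x)\}.$$
Thus $F_v$ is the dual block of $v$, and $T(x)$ is a simplex of $L$.

Take a *chamber* $\{J\}\times M\times[0,1]$ for each subset $J\subseteq V$. Form $W$ by identifying $(J,x,1)$ with $(J',x,1)$ whenever the symmetric difference $J\triangle J'$ lies in $T(x)$. In other words, chambers $J$ and $J\triangle\{v\}$ are glued along the *wall* $F_v\times\{1\}$. Let $f:W\to M$ be the projection $(J,x,t)\mapsto x$.

The space $W$ is a compact $2m$-manifold. To check this, consider a point $x$ with $T(x)=\tau$. Near $x$, the manifold $M$ is a product of a neighbourhood $O$ of $x$ in $\bigcap_{v\in\tau}F_v$ with a neighbourhood of $0$ in $\{z\in\mathbb R^\tau:\sum z_v=0\}$. The coordinates
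$$y_v=1-t+\max_{w\in\tau}z_w-z_v\qquad(v\in\tau)$$
identify a chamber near $(x,1)$ locally with $O\times[0,\infty)^\tau$, the wall of $v$ being $\{y_v=0\}$. Hence $W$ is locally $O\times\mathbb R^\tau$, which is locally $M\times\mathbb R$.

Orienting the chambers with signs $(-1)^{|J|}$ orients $W$. Its boundary components are
$$\partial_JW=\{J\}\times M\times\{0\}\cong(-1)^{|J|}M.$$
The map $J\mapsto J\triangle\{v\}$ reverses the orientation of $W$, so $\operatorname{sign}W=0$.

### The bundle

Call $B\subseteq V$ *admissible* if $\varphi$ is trivial on every 3-cycle of $L$ with all its vertices in $B$.

**Proposition 3.** *Let $V=B_1\sqcup\dots\sqcup B_q$ be a partition into nonempty admissible sets. Then there are countable groups $\Gamma_j\supseteq G$ and a principal bundle $P\to W$ with group $\Gamma=\prod_j\Gamma_j$, with the following property. The restriction $P_J$ of $P$ to $\partial_JW$ is induced from $Q$ by the homomorphism*
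$$\iota_J:G\to\Gamma,\qquad \iota_J(g)_j=\begin{cases}g&\text{if }|J\cap B_j|\text{ is odd},\\1&\text{if }|J\cap B_j|\text{ is even}.\end{cases}$$
*If $B_j$ is a single vertex, one may take $\Gamma_j=G$.*

*Proof.* It suffices to construct the $\Gamma_j$-bundle for one set $B=B_j$, and then take the fibre product over $j$.

Choose a section $e_v$ of $Q$ over the open star of each vertex $v$. This star contains $F_v$. Where two open stars meet, $e_w=e_vg_{vw}$ for a constant $g_{vw}\in G$. Admissibility says that Lemma 2 applies to the graph induced on $B$. Let $\Gamma_j$ and $u_v$ be as in that lemma. If $B=\{v\}$, take $\Gamma_j=G$ and $u_v=1$.

The bundle $Q\times_G\Gamma_j$ has local sections $e'_v=e_vu_v$ for $v\in B$. They satisfy $e'_w=e'_vt_{vw}$, where
$$t_{vw}=u_v^{-1}g_{vw}u_w=t_{vw}^{-1}=t_{wv}.$$

Put $Q\times_G\Gamma_j$ on the chambers with $|J\cap B|$ odd, and the trivial bundle on the others. Across a wall of $v\notin B$, glue by the identity. Across a wall of $v\in B$, identify $e'_v$ with the unit section of the trivial bundle.

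These gluing maps are involutions, and we check that they commute wherever two walls $v,w$ meet. This is clear unless both vertices lie in $B$. In that case, start with the unit section on a chamber with $|J\cap B|$ even. Crossing $v$ and then $w$ gives $t_{wv}$. Crossing $w$ and then $v$ gives $t_{vw}$. These are equal, so the holonomy around the four chambers is trivial.

Thus, near any point of $W$, a local section on one chamber extends consistently to all chambers containing that point. The glued object is therefore a principal bundle. ∎

Exactly $2^{N-q}$ sets $J$ have $\iota_J$ trivial, and all of them have even size. For every other $J$, the map $\iota_J$ is injective. Also $\sum_J(-1)^{|J|}=0$. So if $\Phi$ is a real-valued invariant of principal bundles on $M$ that is unchanged by induction along injections, then
$$\sum_{J\subseteq V}(-1)^{|J|}\Phi(P_J)=2^{N-q}\bigl(\Phi(\text{trivial})-\Phi(Q)\bigr).\tag{4}$$

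## 4. The APS invariant as a signature

**Proposition 4.** *Let $P$ be as in Proposition 3. For every $\alpha:G\to U(r)$,*
$$r\rho^{(2)}-\rho_\alpha=2^{q-N}\sigma(W;f^*E_\alpha,P).$$

*Proof.* For a finite-dimensional unitary representation $\beta$ of $G$, put
$$s(\beta)=2^{q-N}\sigma(W;f^*E_\beta,P),\qquad\delta(\beta)=\rho_\beta+s(\beta).$$
Extend $\rho$, $s$ and $\delta$ additively to the representation ring. By (2), (4) and $\operatorname{sign}W=0$, we have $\delta(1)=s(1)=\rho^{(2)}$. It therefore suffices to show that
$$a_k=\delta(\alpha^k)/r^k\qquad(k\ge0)$$
is constant. This sequence is bounded, by Lemma 1 and (S1). We show that it is a polynomial in $k$.

Apply Proposition 3 to the partition of $V$ into single vertices. This gives a $G^V$-bundle on $W$. Let $\mathcal E$ be the flat unitary bundle associated to it by the external tensor power of $\alpha$. For $S\subseteq V$, the restriction of $\mathcal E$ to $\partial_SW$ is $E_{\alpha_S}$, where $\alpha_S=r^{N-|S|}\alpha^{|S|}$. Put
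$$\xi=\sum_S(-1)^{|S|}\alpha_S=(r-\alpha)^N.$$
Fix a representation $\beta$, and put $\mathcal E_\beta=\mathcal E\otimes f^*E_\beta$. By (2),
$$\sigma(W;\mathcal E_\beta)=-\rho_{\xi\beta}.\tag{5}$$

We build a closed manifold $Y$ from two families of copies of $W$:

- for each $S\subseteq V$, a copy $W_S$ with orientation $(-1)^{|S|}$ and coefficients $(f^*E_{\alpha_S\beta},\,P)$;
- for each $J\subseteq V$, a copy $W^J$ with orientation $-(-1)^{|J|}$ and coefficients $(\mathcal E_\beta,\,f^*P_J)$.

The boundary components $\partial_JW_S$ and $\partial_SW^J$ are oppositely oriented copies of $M$. Both carry the coefficients $(E_{\alpha_S\beta},P_J)$. Glue them, for every pair $(S,J)$, to obtain $Y$.

By additivity, $\operatorname{sign}Y=0$. So the twisted signature of $Y$ vanishes by (S2), and (S1) gives
$$\sum_S(-1)^{|S|}\sigma(W;f^*E_{\alpha_S\beta},P)=\sum_J(-1)^{|J|}\sigma(W;\mathcal E_\beta,f^*P_J).$$
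Divide by $2^{N-q}$ and apply (4) on the right:
$$s(\xi\beta)=\sigma(W;\mathcal E_\beta)-\sigma(W;\mathcal E_\beta,f^*Q).$$
The bundle $f^*E_\beta$ is associated to $f^*Q$. So (5) and (S3) yield
$$\delta(\xi\beta)=-(\dim\beta)\,\sigma(W;\mathcal E,f^*Q).$$

Take $\beta=\alpha^k$ and divide by $r^{N+k}$. We obtain
$$\sum_{j=0}^N(-1)^j\binom Nj a_{k+j}=-r^{-N}\sigma(W;\mathcal E,f^*Q).$$
The right side does not depend on $k$. Hence $a_k$ is a polynomial in $k$, and being bounded, it is constant. ∎

## 5. The middle Betti number

For a complex $\Sigma$ and a set $U$ of its vertices, let $\Sigma[U]$ be the induced subcomplex. Let $\Sigma_p$ be the random induced subcomplex that keeps each vertex independently with probability $p$. We write $\tilde b_i$ for reduced Betti numbers over $\mathbb C$.

We use the following facts from [St, Ch. II]. A vertex link $\Sigma$ in a triangulated closed $n$-manifold is Gorenstein\* of dimension $n-1$. In particular, its face ring $\mathbb C[\Sigma]$ is Cohen–Macaulay. Its $h$-numbers satisfy
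$$h_i\ge0,\qquad h_i=h_{n-i},\qquad \sum_ih_i=\#\{\text{facets of }\Sigma\}.$$
The next lemma follows the method of [Mu, MN].

**Lemma 5.** *For such a link, $\mathbb E\,\tilde b_{m-1}(\Sigma_p)\le h_m(\Sigma)\,p^m(1-p)^{m-1}$.*

*Proof.* Let $\Sigma$ have $\nu$ vertices, and let $R$ be the polynomial ring on them. Hochster's formula says
$$\sum_{|U|=m+j}\tilde b_{m-1}(\Sigma[U])=\dim\operatorname{Tor}^R_j(\mathbb C[\Sigma],\mathbb C)_{m+j}.$$
The left side is zero for $j<0$.

A linear system of parameters is a regular sequence on both $R$ and $\mathbb C[\Sigma]$, so dividing both by it preserves these Tor groups. This leaves a module $A$ over a polynomial ring in $\nu-n$ variables, with $\dim A_m=h_m$. By the Koszul complex, the Tor group above is a subquotient of $\Lambda^j\mathbb C^{\nu-n}\otimes A_m$. Therefore
$$\mathbb E\,\tilde b_{m-1}(\Sigma_p)\le h_m\sum_j\binom{\nu-n}{j}p^{m+j}(1-p)^{\nu-m-j}=h_m\,p^m(1-p)^{n-m}.$$
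Finally, $n-m=m-1$. ∎

**Proposition 6.** *For every flat unitary bundle $E$ of rank $r$ on $W$ and every principal bundle $P$ on $W$,*
$$b_m(W;E,P)\le2^{N-1}\kappa_m\,r\,\Delta(L).$$

*Proof.* Add the chambers in order of nondecreasing $|J|$. Chamber $J$ meets the union of the earlier chambers exactly in $F_J\times\{1\}$, where $F_J=\bigcup_{v\in J}F_v$. Indeed, if $T(x)$ meets $J$, then $(J,x,1)$ lies in a chamber indexed by a smaller set. Otherwise, every other chamber containing it is indexed by a larger set.

Scaling down the coordinates outside $J$ deformation retracts $F_J$ onto $L[J]$. Excision and additivity of von Neumann dimension now give
$$b_m(W;E,P)\le\sum_{J\subseteq V}b_m(L,L[J]),\tag{6}$$
where the $J$-th term uses the coefficients on chamber $J$.

Choose independent uniform numbers $t_v\in[0,1]$ for $v\in V$. Then $J=\{v:t_v<1/2\}$ is a uniformly random subset of $V$. Pass from $L[J]$ to $L$ by adding the remaining vertices in increasing order of $t_v$. Adding $v$ attaches a cone on
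$$\operatorname{lk}^-v=(\operatorname{lk}v)[\{w:t_w<t_v\}].$$
Any local system is trivial on a cone, so this step has relative $m$-th Betti number $r\,\tilde b_{m-1}(\operatorname{lk}^-v)$.

Conditional on $t_v=p$, the complex $\operatorname{lk}^-v$ is distributed as $(\operatorname{lk}v)_p$. So (6) and Lemma 5 give
$$2^{-N}b_m(W;E,P)\le r\sum_vh_m(\operatorname{lk}v)\int_{1/2}^1p^m(1-p)^{m-1}\,dp.$$

Since $h_m=h_{m-1}$, the number $h_m(\operatorname{lk}v)$ is at most half the number of facets of $\operatorname{lk}v$. Each facet of $L$ has $2m$ vertices, so
$$\sum_vh_m(\operatorname{lk}v)\le m\,\Delta(L).$$
Writing one factor $p$ as $\frac12+\frac12(2p-1)$, we find
$$\int_{1/2}^1p^m(1-p)^{m-1}dp=\frac14\cdot\frac{(m-1)!^2}{(2m-1)!}+\frac{4^{-m}}{2m}=\frac{\kappa_m}{2m}.$$
Multiplying these gives the result. ∎

Propositions 4 and 6, with $|\sigma|\le b_m$, give our basic estimate.

**Corollary 7.** *If the vertices of a triangulation $L$ of $M$ can be partitioned into at most $q$ admissible sets, then for every $\alpha:G\to U(r)$,*
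$$|\rho_\alpha-r\rho^{(2)}|\le2^{q-1}\kappa_m\,r\,\Delta(L).$$

## 6. A random subdivision

### Subdividing one simplex

The *carrier* of a point is the smallest face containing it. We need a small subdivision $\mathcal S\tau$ of a simplex $\tau$, compatible with passing to faces, such that

$(*)$ *adjacent vertices of $\mathcal S\tau$ have intersecting carriers.*

A similar condition appears in the work of Adiprasito, Avvakumov and Karasev [AAK] on projective spaces.

Let $\tau$ have $k$ vertices. If $k=1$, do nothing. If $k=2$, bisect the edge. If $k\ge3$, cut off the $k$ corner simplices $\{x_v\ge\frac12\}$. This leaves the hypersimplex
$$H_\tau=\{x\in\tau:x_v\le\tfrac12\text{ for all }v\}.$$
For $k=3$ this is a triangle, which we keep. For $k\ge4$, its facets are the $k$ simplices $\{x_v=\frac12\}$ and the $k$ hypersimplices $H_{\tau\setminus v}$. The latter are already triangulated, by induction. Triangulate $H_\tau$ by coning its boundary from the barycentre of $\tau$.

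Property $(*)$ holds by induction. The carriers of the vertices of a corner simplex all contain its corner $v$. The three edges of a triangle intersect pairwise. The barycentre has carrier $\tau$.

Let $w_k$ be the number of top simplices of $\mathcal S\tau$, with $w_0=1$. For $k\ge3$ we have $w_k=k+z_k$, where $z_3=1$ and $z_k=k(z_{k-1}+1)$. Thus
$$w_0,\dots,w_6=1,\ 1,\ 2,\ 4,\ 12,\ 50,\ 282.$$
For $k\ge3$ we have $w_{k+1}=(k+1)(z_k+2)\le(k+1)w_k$. Hence $w_k/k!\le282/720<2/5$ for $k\ge6$. The series $w(x)=\sum_k w_kx^k/k!$ therefore satisfies
$$w(0.6)\le1+0.6+0.36+0.144+0.0648+0.0324+0.046656<\tfrac94.\tag{7}$$

### Subdividing the manifold

Put $d=n+1$, and define
$$A_q=\frac{d!}{(2q)^d}\,[x^d]\,w(x)^{2q},$$
where $[x^d]$ denotes the coefficient of $x^d$.

**Proposition 8.** *For every $q\ge1$, the triangulation $K$ has a subdivision $L$ with $\Delta(L)\le A_q\Delta(K)$ whose vertices can be partitioned into at most $q$ admissible sets.*

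*Proof.* Colour the vertices of $K$ independently and uniformly with colours $1,\dots,2q$. Each simplex is the join $\tau_1*\dots*\tau_{2q}$ of its monochromatic parts, some of which may be empty. Subdivide it as
$$\mathcal S\tau_1*\dots*\mathcal S\tau_{2q}.$$
These subdivisions agree on common faces, so they define a subdivision $L$ of $K$. Give each vertex of $\mathcal S\tau_i$ the colour $i$.

A facet of $K$ is cut into $\prod_iw_{|\tau_i|}$ facets. By the multinomial formula, this product has expectation $A_q$. Fix a colouring for which $\Delta(L)\le A_q\Delta(K)$.

Let $B_j$ consist of the vertices of $L$ of colour $2j-1$ or $2j$. A 3-cycle in $B_j$ has two vertices $a,b$ of the same colour. They are adjacent in some $\mathcal S\tau_i$, so by $(*)$ their carriers share a vertex $v$ of $K$.

Each edge of the cycle has $a$ or $b$ as an endpoint, so it lies in a simplex of $K$ containing $v$. The cycle thus lies in the closed star of $v$ in $K$, and is null-homotopic. Hence $B_j$ is admissible. ∎

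### Proof of Theorems A and B

By Corollary 7 and Proposition 8, inequality (1) holds with
$$c_n=\kappa_m\min_{q\ge1}2^{q-1}A_q.$$
Under the hypothesis of Theorem B, it holds with $\kappa_m$, by Corollary 7 with $L=K$ and $q=1$.

*The size of $c_n$.* For $n=3$ we have $\kappa_2=11/48$ and
$$A_1=\tfrac1{16}(2w_4+8w_1w_3+6w_2^2)=5.$$
So $c_3\le55/48$.

In general, put $\lambda=\log(81/8)=2.3150\ldots$. The coefficients of $w$ are nonnegative, so (7) gives
$$2^qA_q\le\frac{2^q\,d!}{(2q)^d}\cdot\frac{(9/4)^{2q}}{0.6^d}=\frac{d!\,e^{\lambda q}}{(1.2\,q)^d}.$$

Let $q$ be the integer nearest to $d/\lambda$, and write $q=(1+u)d/\lambda$. Since $d\ge4$, we have $|u|\le\lambda/(2d)<0.3$. Therefore
$$d\bigl(u-\log(1+u)\bigr)\le du^2\le\lambda^2/16<0.34 .$$
Stirling's bound $d!\le\sqrt{2\pi d}\,(d/e)^de^{1/48}$ now gives
$$2^qA_q\le\sqrt{2\pi d}\;e^{0.34+1/48}\,(\lambda/1.2)^d\le4\sqrt d\,(1.93)^d.$$

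Finally, $\binom{2m}m\ge4^m/(2\sqrt m)$, so $\kappa_m\le(1+\sqrt{2d})\,2^{-d}\le2\sqrt d\,2^{-d}$. Hence $c_n\le4d\,(0.965)^d$.

*Parts (a)–(c).* We deduce these from (1), so they also hold with the constant of Theorem B under its hypothesis.

For (a), take $\alpha$ trivial. For (b), take $G=\pi_1M$ and combine (1) with (a).

For (c), apply Parseval's identity to the class function that equals $\rho_g$ for $g\neq1$ and $0$ for $g=1$. By (3) and (1),
$$\sum_{g\ne1}|\rho_g|^2=|G|\sum_\chi\bigl|\chi(1)\rho^{(2)}-\rho_\chi\bigr|^2\le|G|\,c_n^2\,\Delta(K)^2\sum_\chi\chi(1)^2.$$
Since $\sum_\chi\chi(1)^2=|G|$, this is (c). ∎

## 7. Proof of Theorem C

Let $k=m-1$ and $F=S^k\times S^k$, where $S^k$ is the boundary of a $(k+1)$-simplex. Let $x\mapsto\bar x$ be the reflection of $S^k$ that exchanges two vertices. Define
$$\theta(x,y)=\begin{cases}(y,x)&\text{if }k\text{ is even},\\(y,\bar x)&\text{if }k\text{ is odd}.\end{cases}$$
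Then $\theta$ preserves orientation and $\theta^4=1$. Let a generator $g$ of $\mathbb Z/4$ act on $F\times S^1$ by $\theta$ on the first factor and a quarter turn on the second. Let $M$ be the quotient, and let $\varphi$ classify this covering.

*The invariants.* For even $k$, the map $\theta$ exchanges the two generators of the hyperbolic plane $H^k(F)$, so $\operatorname{sign}(\theta,F)=2$. For odd $k$, it acts by a quarter turn on the symplectic plane $H^k(F)$, so $\operatorname{sign}(\theta,F)=\pm2i$. In both cases $\operatorname{sign}(\theta^2,F)=0$.

The Wall invariant of a quarter turn of the circle is $\pm i\cot(\pi/4)=\pm i$, by the $G$-signature theorem [AS]. Choose a free $\mathbb Z/4$-surface bounding a multiple of this circle, and take its product with $F$. Multiplicativity of the $G$-signature gives
$$\rho_g(M)=\pm i\operatorname{sign}(\theta,F),\qquad\rho_{g^2}(M)=0,\qquad\rho_{g^3}(M)=\overline{\rho_g(M)}.$$

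Thus $\zeta=\rho_g(M)/2$ is a fourth root of unity, and it is real when $k$ is odd. By (3),
$$\rho^{(2)}-\rho_\chi=\operatorname{Re}\bigl(\zeta\chi(g)\bigr).$$
This takes both values $\pm1$. When $k$ is odd, that is, when $n\equiv3\pmod4$, the trivial character gives $|\rho^{(2)}|=1$.

*The triangulation.* The manifold $M$ is the mapping torus of $\theta^{\pm1}$, and $\theta$ permutes the product cells of $F$ affinely. Divide the base circle into four edges. This makes $M$ a polytopal complex with $4(k+2)^2$ top cells, each a product of two $k$-simplices and an interval.

Let $K$ be the pulling triangulation for any ordering of the vertices. It has no new vertices. Each top cell is affinely a lattice polytope of volume $1/k!^2$, and a lattice $n$-simplex has volume at least $1/n!$. Hence
$$\Delta(K)\le4(k+2)^2\,\frac{n!}{k!^2}=2m(m+1)^2\binom{2m}m.$$

Each edge of $K$ projects to a vertex or an edge of the base circle, which has four edges. Every 3-cycle therefore has winding number zero. Since $\varphi$ factors through the winding number, the hypothesis of Theorem B holds. ∎

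## References

[AAK] K. Adiprasito, S. Avvakumov, R. Karasev, *A subexponential size $\mathbb{RP}^n$*, Combinatorica 42 (2022).

[APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry II*, Math. Proc. Cambridge Philos. Soc. 78 (1975).

[AS] M. Atiyah, I. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968).

[At] M. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976).

[BD] B. Bagchi, B. Datta, *On stellated spheres and a tightness criterion for combinatorial manifolds*, European J. Combin. 36 (2014).

[CG] J. Cheeger, M. Gromov, *Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985).

[Cha] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann ρ-invariants*, Comm. Pure Appl. Math. 69 (2016).

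[CL] J. C. Cha, G. Lim, *Quantitative bordism over acyclic groups and Cheeger–Gromov ρ-invariants*, arXiv:2404.11885.

[CW] S. Chang, S. Weinberger, *On invariants of Hirzebruch and Cheeger–Gromov*, Geom. Topol. 7 (2003).

[Dav] M. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton Univ. Press, 2008.

[DJW] M. Davis, T. Januszkiewicz, S. Weinberger, *Relative hyperbolization and aspherical bordisms*, J. Differential Geom. 58 (2001).

[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton Univ. Press, 1990.

[KS] R. Kirby, L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton Univ. Press, 1977.

[Lim1] G. Lim, *Enhanced bounds for rho-invariants for both general and spherical 3-manifolds*, arXiv:2103.12889.

[Lim2] G. Lim, *Quantitative asphericalization and Gromov's linear bordism problem*, arXiv:2609.25116.

[LS] W. Lück, T. Schick, *Various $L^2$-signatures and a topological $L^2$-signature theorem*, in High-Dimensional Manifold Topology, World Scientific, 2003.

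[LW] G. Lim, S. Weinberger, *Bounds on Cheeger–Gromov invariants and simplicial complexity of triangulated manifolds*, arXiv:2301.08870.

[MN] S. Murai, I. Novik, *Face numbers of manifolds with boundary*, arXiv:1509.05115.

[Mu] S. Murai, *Tight combinatorial manifolds and graded Betti numbers*, Collect. Math. 66 (2015).

[Ra] M. Ramachandran, *Von Neumann index theorems for manifolds with boundary*, J. Differential Geom. 38 (1993).

[St] R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[Va] B. Vaillant, *Index theory for coverings*, arXiv:0806.4043.

[Wall] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
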